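# Two-Point Link Distance Queries in Simple Polygons in Near-Linear Space

Claude

*Autonomous unpublished manuscript*

## Abstract

The link distance between two points of a simple polygon is the least number of segments in a path that joins them inside the polygon. In 1992, Arkin, Mitchell and Suri showed that exact two-point link distance queries in an $n$-gon can be answered in $O(\log n)$ time, using $O(n^3)$ space and preprocessing time. We obtain the same query time with $O(n\log n)$ space and $O(n\log^2 n)$ preprocessing time. The structure also reports minimum-link paths and handles queries between segments. A variant uses linear space and has $O(n^\varepsilon)$ query time.

## 1. Introduction

Let $P$ be a closed simple polygon with $n$ vertices. For $X,Y\subseteq P$, the *link distance* $L(X,Y)$ is the least number of segments (*links*) in a polygonal path in $P$ from a point of $X$ to a point of $Y$. It is $0$ if $X$ and $Y$ meet. We want to preprocess $P$ so that $L(s,t)$ can be found quickly for any two query points.

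**Previous work.** Suri [17] computes a single link distance in $O(n)$ time. When one point is fixed in advance, his window partition [18] gives $O(\log n)$ query time with linear space.

For two arbitrary points, Arkin, Mitchell and Suri [2] achieve $O(\log n)$ query time with $O(n^3)$ space and preprocessing time. Chiang and Tamassia [7] obtain optimal query time for pairs of convex polygons, at the same cubic cost. Later work [19] still uses the cubic structure, and Hagedoorn and Polishchuk [11] recently gave polynomial-size structures for polygons with holes.

To our knowledge, no subcubic exact structure with polylogarithmic worst-case query time was known for simple polygons. In contrast, logarithmic query time has long been available with $O(n)$ space for Euclidean shortest paths [9], and with $O(n\log n)$ space for rectilinear link distance in rectilinear polygons [3]. We show that near-linear space also suffices for unrestricted link distance.

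**Theorem 1.** *A simple polygon with $n$ vertices can be preprocessed deterministically in $O(n\log^2 n)$ time into a structure of size $O(n\log n)$ with the following properties. Given $s,t\in P$, it returns $L(s,t)$ in $O(\log n)$ worst-case time, and a minimum-link path in $O(L(s,t))$ additional time. The same bounds hold when $s$ and $t$ are segments contained in $P$.*

**Theorem 2.** *For every fixed $\varepsilon>0$, a structure of size $O(n)$, built in $O(n\log^2 n)$ time, returns $L(s,t)$ in $O(n^\varepsilon)$ time.*

| Exact two-point queries | Space | Preprocessing | Query |
|---|---|---|---|
| Suri [17], with [5] | $O(n)$ | $O(n)$ | $O(n)$ |
| Arkin–Mitchell–Suri [2] | $O(n^3)$ | $O(n^3)$ | $O(\log n)$ |
| **Theorem 1** | $O(n\log n)$ | $O(n\log^2 n)$ | $O(\log n)$ |
| **Theorem 2** | $O(n)$ | $O(n\log^2 n)$ | $O(n^\varepsilon)$ |

Like the earlier bounds in the table, ours are for the real RAM. They do not bound bit complexity, which can be large for minimum-link paths [13]. We do not assume general position.

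**Approach and credit.** The starting point is the *gate* idea of Bhore et al. [4], introduced for visibility queries. They root the polygon and use nested subpolygons, each attached to the rest by a single segment. A query then only moves outward through gates, and precomputed shortcuts skip many gates at once.

We apply this idea to link paths, using Suri's windows as the gates. Because of the gates, the greedy path from $s$ to $t$ agrees with the greedy path from $s$ to a fixed root until it comes within a few links of the place where the branches of $s$ and $t$ meet. So it suffices to iterate one map, which does not depend on the query. We show that this map is monotone along geodesics to the root, and that the complexity of its iterates can be charged to the boundary between gates.

We also use greedy windows [17], their relation to geodesics [8], piecewise Möbius descriptions of greedy paths [1, 2], and the sampling idea of fractional cascading [6].

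## 2. Standard tools

Let $\pi(p,q)$ be the Euclidean shortest path, or *geodesic*, from $p$ to $q$ in $P$. A *turn* of a path is a point where its direction changes. A set is *geodesically convex* if it contains the geodesic between any two of its points. Put $V_i(X)=\{y:L(X,y)\le i\}$. The points of $V_1(X)$ are *visible* from $X$.

**(F1) Geodesics [10, 15].** Geodesics are unique and polygonal. A polygonal path in $P$ is a geodesic if and only if each turn is at a reflex vertex, and the two segments at that turn form an angle greater than $180^\circ$, measured inside $P$.

**(F2) Funnels [10, 15].** Let $pq\subseteq P$ be a segment. The paths $\pi(p,t)$ and $\pi(q,t)$ coincide from their first common point $c$, the *apex*. Suppose $c\notin pq$. After leaving $pq$, the two paths to $c$ form the inward-bulging sides of a funnel with its base on $pq$. The backward extensions of their last edges hit $pq$ and bound with it a nondegenerate triangle in $P$. Every geodesic from $pq$ to $c$ arrives at $c$ through this triangle.

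**(F3) Geodesic queries [9].** After $O(n)$ preprocessing, the first and last edge of any geodesic can be found in $O(\log n)$ time. So can the apex in (F2); see also [16, Lemma 1].

**(F4) Searching [12, 14].** Ray shooting in a simple $m$-gon, and point location in a planar subdivision of size $m$, take $O(\log m)$ time with $O(m)$ space and $O(m\log m)$ preprocessing time.

## 3. Tangents and greedy paths

A *tangent* is a pair $z=(a,u)$ of a reflex vertex $a$, the *pivot*, and a direction $u$, subject to two conditions:

- both edges at $a$ lie in one closed half-plane bounded by the line through $a$ with direction $u$;
- neither edge leaves $a$ in direction $u$.

That half-plane is the *dark side* of $z$. Rotate $u$ toward the dark side until it reaches an edge. The directions swept, excluding $u$ and including the edge direction, form the *dark sector*. Its angle is less than $180^\circ$.

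In these terms, (F1) says that a path is a geodesic exactly when, at each turn, the vertex and the incoming direction form a tangent whose dark sector contains the outgoing direction.

Follow the ray from $a$ in direction $u$. Let $x$ be the first point after $a$ that belongs to an edge having a point strictly on the dark side. We call $w(z)=ax$ the *window* of $z$, and $x$ its *free endpoint*. It is found by one ray-shooting query, with the ray symbolically rotated toward the dark side.

**Lemma 1.** *The window $w=w(z)$ and an arc of $\partial P$ bound a simple polygon $Q\subseteq P$ whose angles at $a$ and $x$ are less than $180^\circ$. The **shadow** $U(z)=Q\setminus w$ has the following properties.*

*(a) Every path from $P\setminus U(z)$ to $U(z)$ meets $w$.*

*(b) Both $U(z)$ and $P\setminus U(z)$ are geodesically convex. A geodesic from $w$ to $U(z)$ lies in $U(z)$ except for its first point.*

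*(c) A point $y$ lies in $U(z)$ if and only if $\pi(a,y)$ starts in the dark sector.*

*Proof.* Near $a$, the points just on the dark side of the ray are interior to $P$. They remain interior until an edge reaches the ray from the dark side, which first happens at $x$. So $w\subseteq P$, and a sufficiently flat triangle on the dark side with base $w$ meets $\partial P$ only in $w$.

The other two sides of this triangle cut $P$ into two simple polygons. Let $Q$ be the union of the triangle with the polygon that does not contain it. Then $Q$ has the stated shape and is attached to the rest of $P$ only along $w$. This gives (a).

A geodesic cannot leave the segment $w$ and return to it. Hence $Q$ and $P\setminus U(z)$ are geodesically convex. A geodesic in $Q$ cannot turn on $w$, where $Q$ has no reflex vertex. So if it meets $w$ anywhere other than at its own ends, it is contained in $w$. This gives (b).

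Near $a$, the shadow coincides with the dark sector. So (c) follows from (a), (b) and the fact that a geodesic cannot return to $w$. ∎

A *tangent of a geodesic* is a pair $(a,u)$, where $a$ is a turn and $u$ lies between the incoming direction (included) and the outgoing direction (excluded). These tangents are ordered by position along the geodesic, and then by rotation at each turn.

**Lemma 2.** *Let $z$ be a tangent of $\pi(b,t)$. Then $y\in U(z)$ if and only if $z$ is a tangent of $\pi(b,y)$. Consequently, $t\in U(z)$, no point of $U(z)$ is visible from $b$, and $U(z')\subseteq U(z)$ for every later tangent $z'$ of $\pi(b,t)$.*

*Proof.* Let $z=(a,u)$. If $y\in U(z)$, then $\pi(a,y)$ starts in the dark sector of $z$. By (F1), $\pi(b,a)$ followed by $\pi(a,y)$ is a geodesic, and $z$ is one of its tangents. The converse follows from Lemma 1(c). For the last assertion, a geodesic from $b$ that has $z'$ as a tangent also has all tangents preceding $z'$. ∎

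**Lemma 3.** *Let $\sigma=pq\subseteq P$ be a segment, possibly a single point, and let $t\in P$. In $O(\log n)$ time we can find a **best point** $y\in\sigma$, meaning that every tangent of $\pi(y,t)$ is a tangent of $\pi(y',t)$ for all $y'\in\sigma$.*

*If the apex $c$ is not on $\sigma$, then the tangents of $\pi(y,t)$ are exactly the common tangents of $\pi(p,t)$ and $\pi(q,t)$, and these two paths do not turn in opposite senses at $c$.*

*Proof.* If $c\in\sigma$, every $\pi(y',t)$ contains $\pi(c,t)$, and we take $y=c$. Now suppose $c\notin\sigma$. If $c=t$, take any point on the base of the triangle in (F2).

Otherwise at least one of the two paths turns at $c$, so $c$ is a reflex vertex. Measure angles within the interval of directions at $c$ that point into $P$. The triangle in (F2) occupies a subinterval $A$ of angle less than $180^\circ$. The first direction $e$ of $\pi(c,t)$ is at least $180^\circ$ from both ends of $A$, so it lies outside $A$.

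Take the end of $A$ nearer to $e$, and let $y$ be the point where the ray from $c$ in this direction hits $\sigma$. For every $y'\in\sigma$, the path $\pi(y',c)$ followed by $\pi(c,t)$ is a geodesic, by (F1) and (F2). Those that turn at $c$ all turn in the same sense. The path from $y$ turns least at $c$, and it has no earlier turn. It also arrives at $c$ in the same direction as one of $\pi(p,t)$ and $\pi(q,t)$.

This proves the geometric claims. The running time follows from (F3). ∎

If $\pi(y,t)$ has no turn, then $t$ is visible from $\sigma$. Otherwise, define $\operatorname{step}(\sigma,t)$ to be the first tangent of $\pi(y,t)$. By Lemmas 2 and 3, no point of its shadow is visible from $\sigma$.

Lemmas 1(a) and 3 also give the following fact.

> **(★)** If $t\in U(z)$ and $b\notin U(z)$, then $\operatorname{step}(w(z),t)$, when defined, is a tangent of $\pi(b,t)$.

For $t\notin\sigma$, the *greedy sequence* from $\sigma$ toward $t$ is
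$$w_0=\sigma,\qquad z_i=\operatorname{step}(w_{i-1},t),\qquad w_i=w(z_i).$$
It continues as long as $t$ is not visible from $w_{i-1}$.

**Lemma 4.**

*(a) We have $w_i\subseteq V_i(\sigma)$, and*
$$L(\sigma,x)=i+L(w_i,x)\qquad\text{for all }x\in U(z_i).$$
*Thus $U(z_i)$ is the component of $P\setminus V_i(\sigma)$ containing $t$, and the sequence has $L(\sigma,t)-1$ tangents.*

*(b) Each $z_i$ is a tangent of $\pi(b,t)$ for every $b\in\sigma$. The pivot of $z_{i+1}$ lies in $U(z_i)$.*

*(c) Given the best point of $\sigma$ and $z_1,\dots,z_i$, a path of at most $i$ links from $\sigma$ to any given point of $w_i$ can be reported in $O(i)$ time.*

*Proof.* Let $y_{i-1}$ be the best point of $w_{i-1}$. The window $w_i$ extends the first edge of $\pi(y_{i-1},t)$, so $y_{i-1}$ sees all of $w_i$.

No point of $U(z_i)$ is visible from $w_{i-1}$. Hence the first link of a path from $w_{i-1}$ to $x\in U(z_i)$ ends outside $U(z_i)$, and the rest of the path meets $w_i$. Therefore
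$$L(w_{i-1},x)=1+L(w_i,x).$$
For $i\ge2$, the connected set $U(z_i)$ contains $t$ and misses $w_{i-1}$, so it lies in $U(z_{i-1})$. Induction gives (a).

Part (b) follows from Lemma 3, (★) and Lemma 1(b).

For (c), use the path through $y_0,\dots,y_{i-1}$. For $j\ge1$, the apex for $w_j$ is not on $w_j$, by Lemma 1(b). So $y_j$ is the unique intersection point of the lines of $z_j$ and $z_{j+1}$. ∎

## 4. One map for all queries

### 4.1 The gate tree

Fix a vertex $\rho$. Parametrize $\partial P$ counterclockwise by $[0,n]$, with both ends at $\rho$.

The *gate tree* is Suri's window tree for the source $\rho$. Its nodes of depth $d$ are the components of $P\setminus V_d(\rho)$, and the ancestor relation is inclusion. Write $U_v$ for the component of node $v$, and $v^j$ for the $j$-th ancestor of $v$. The root has component $P\setminus\{\rho\}$.

By Lemma 4, each non-root $U_v$ is the shadow of a greedy tangent from $\rho$. We call its window the *gate* $W_v$, and write $a_v$ for its pivot. Lemmas 1, 2 and 4 give:

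- $I_v=U_v\cap\partial P$ is an open subinterval of $(0,n)$ that contains a vertex;
- $a_v\in U_{v^1}$, and $L(\rho,a_v)$ is the depth of $v$;
- every geodesic from $U_v$ to $\rho$ passes through $a_v$.

Two nodes with the same pivot $a$ have the same depth. Their tangents also have the same dark side, since this side is determined by the last edge of $\pi(\rho,a)$. Their components therefore intersect, so the nodes are equal. Hence the tree has $O(n)$ nodes.

To build the tree, scan the vertices $t$ in boundary order. Keep on a stack the known nodes whose intervals contain $t$. Continue the greedy sequence toward $t$ from the deepest of their gates, or from $\rho$ if only the root is on the stack. Each step finds a new node or finishes a vertex, so the total time is $O(n\log n)$.

Let $\nu(s)$ be the deepest node with $s\in U_{\nu(s)}$, and let $\nu(\rho)$ be the root. Gates do not cross, so point location finds $\nu(s)$ in $O(\log n)$ time. For $s\ne\rho$, the depth of $\nu(s)$ is $L(s,\rho)-1$.

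### 4.2 The map and its inverse

For a tangent $z$ with $\rho\in U(z)$, define its *height*, its *span* and its *successor* by
$$h(z)=L(w(z),\rho),\qquad \operatorname{span}(z)=\partial P\setminus U(z),\qquad f(z)=\operatorname{step}(w(z),\rho).$$
The span is a closed interval $[l,r]$ whose ends are the endpoints of $w(z)$. If $h(z)\ge2$, then $h(f(z))=h(z)-1$. If $h(z)=1$, we put $f(z)=\top$, a formal symbol with $f(\top)=\top$ and $\operatorname{span}(\top)=[0,n]$.

For a vertex $b$, the *spine* $S_b$ is the ordered set of tangents of $\pi(b,\rho)$, followed by $\top$. By (★), **$f$ maps every spine into itself**. By Lemma 2, spans grow along $S_b$, and they all contain $b$.

We represent a spine tangent $(a,u)$ by $a$ and the number $\xi=\cot\phi$, where $\phi$ is the angle between $u$ and the first edge of $\pi(a,\rho)$. This is a projective coordinate on the lines through $a$, and it increases in the spine order. Two tangents of a spine are compared in $O(1)$ time, using the number of turns of $\pi(a,\rho)$ and then $\xi$.

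The following $O(n)$ boundary points are called *breakpoints*:

- the vertices of $P$;
- the endpoints of all gates;
- the free endpoint of each tangent $(a,u_a)$, where $u_a$ is the last direction of $\pi(\rho,a)$.

An *atom* is a breakpoint or an open interval between consecutive breakpoints.

The path $\pi(\rho,x)$ turns at $a$ exactly when $(a,u_a)$ is a tangent and $x\in U(a,u_a)$. So the turns of $\pi(x,\rho)$, and their senses, depend only on the atom of $x\in\partial P$.

For each atom we store the first left turn and the first right turn of $\pi(x,\rho)$, each with the preceding turn if there is one. This takes one query (F3) per atom and one top-down traversal of the *shortest-path tree*. In that tree, the parent of a vertex $a$ is the first turn of $\pi(a,\rho)$, or $\rho$ if there is none.

**Lemma 5.** *Given the ends $l<r$ of $\operatorname{span}(z)$ and their atoms, $f(z)$ can be computed in $O(1)$ time. The two atoms determine whether $f(z)=\top$. If not, they determine the pivot of $f(z)$ and a second point on its line, which is $l$, $r$ or a fixed vertex.*

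*Proof.* By Lemmas 1(b) and 3, $f(z)$ is the first common tangent of $\pi(l,\rho)$ and $\pi(r,\rho)$. Call a right turn of $\pi(l,\rho)$, or a left turn of $\pi(r,\rho)$, an *event*. We claim that $f(z)$ consists of the earliest event and its incoming direction, and that $f(z)=\top$ if there is no event.

Before the apex $c$, the path from $l$ turns only left and the path from $r$ turns only right, by (F2). So there are no events and no common tangents before $c$.

If both paths turn left at $c$, the path from $r$ turns less and supplies the first common tangent. The case of two right turns is symmetric.

Opposite turns at $c$ are impossible. In the remaining case, the path that turns less goes straight through $c$, or both paths end there. Then $c$ carries no event and no common tangent. The next turn, if there is one, is shared by the two paths. It gives both the first event and the first common tangent.

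This proves the claim, and the lemma follows from the stored information. ∎

**Lemma 6.** *Fix a vertex $b$, and let $z$ range over $S_b$.*

*(a) For each $y\in\partial P$ there is $\operatorname{reach}(y)\in S_b$ such that*
$$y\in\operatorname{span}(z)\iff z\ge\operatorname{reach}(y).$$

*(b) For each $z'\in S_b$ there is $g(z')\in S_b$ such that*
$$f(z)\ge z'\iff z\ge g(z').$$
*In particular, $f$ is nondecreasing on $S_b$.*

*After $O(n\log n)$ preprocessing, shared by all $b$, both can be computed in $O(\log n)$ time.*

*Proof.* (a) For each vertex $a$, store the span of the first tangent of $\pi(a,\rho)$. Along the shortest-path tree from $b$, these are the spans of the first tangents at the successive pivots of $S_b$.

Using ancestor jump pointers, binary search for the last pivot $a$ whose first tangent has $y$ in its shadow. If there is none, the answer is the first element of $S_b$. Otherwise, let $e$ be the first direction of $\pi(a,y)$. By Lemma 1(c), the answer is $(a,e)$ if this pair belongs to $S_b$. If it does not, the answer is the first element after the tangents with pivot $a$.

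(b) If $z'$ is the first element of $S_b$, take $g(z')=z'$. Otherwise, the tangents immediately before $z'$ have a common pivot $\bar a$, and their directions tend to a limit $\bar u$. Then $\bar z=(\bar a,-\bar u)$ is a tangent of the reversed path $\pi(\rho,b)$.

A geodesic $\pi(y,\rho)$ that has one tangent of $S_b$ has all the later ones. So it has a tangent of $S_b$ before $z'$ exactly when it has those immediately before $z'$. This holds exactly when $\bar z$ is a tangent of $\pi(\rho,y)$. By Lemma 2, that is equivalent to $y\in U(\bar z)$.

Let $\operatorname{span}(z)=[l,r]$ and $U(\bar z)\cap\partial P=(\alpha,\beta)$. Recall that $f(z)$ lies in $S_b$ and is the first common tangent of $\pi(l,\rho)$ and $\pi(r,\rho)$. Hence
$$f(z)<z'\iff l,r\in(\alpha,\beta).$$
Both intervals contain $b$, so this is equivalent to $\alpha,\beta\notin[l,r]$. Take
$$g(z')=\min\{\operatorname{reach}(\alpha),\operatorname{reach}(\beta)\}.\qquad∎$$

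### 4.3 Layers and tables

Write $S_v$ for $S_{a_v}$. If $x$ is a non-root ancestor of $v$, then $S_x$ is a final segment of $S_v$. For a node $v$ of depth $d\ge3$, define its *layer*
$$D_v=\{z\in S_v\setminus\{\top\}:h(z)=d-2\}.$$

**Lemma 7.** *Let $v$ have depth $d$, let $s\in U_v$, and let $z$ be a tangent of $\pi(s,\rho)$.*

*(a) The conditions $h(z)>d$, $w(z)\subseteq U_v$ and $\operatorname{span}(z)\subseteq I_v$ are equivalent.*

*(b) If $d\ge3$ and $h(z)=d-2$, then $z\in D_v$. Consequently, $f(D_v)\subseteq D_{v^1}$ when $d\ge4$.*

*(c) If $d\ge3$, then $D_v$ is an interval $[z^-,z^+)$ of $S_v$, computable in $O(\log n)$ time. Every $z'\in D_v$ satisfies*
$$I_v\subseteq\operatorname{span}(z')\subseteq I_{v^3}.$$

*Proof.* (a) All three conditions hold at the root, so let $d\ge1$. The last two are equivalent because $U_v$ is geodesically convex, and they imply $h(z)>d$.

Conversely, if $h(z)>d$, then $w(z)$ lies in one component $U_{v'}$ of depth $d$. The pivot of $z$ is on $\pi(s,\rho)$, and $P\setminus U_{v'}$ is geodesically convex. Hence $s\in U_{v'}$, and $v'=v$.

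(b) The subpath $\pi(s,a_v)$ lies in $U_{v^1}$, whose points are at least $d$ links from $\rho$. The pivot of $z$ is at most $d-1$ links from $\rho$. So it comes after $a_v$, and $z\in D_v$. For the second assertion, apply the first to the node $v^1$ and the point $a_v$.

(c) Apply (a) to the point $a_v$ and the nodes $v^2$ and $v^3$. This shows that $D_v$ consists of the tangents of $S_v$ whose spans lie in $I_{v^3}$ but not in $I_{v^2}$. All spans contain $a_v$, so a span leaves one of these intervals exactly when it contains one of its ends. Lemma 6(a) therefore gives $z^-$ and $z^+$.

For $z'\in D_v$, the ends of the span are at most $d-1$ links from $\rho$, so they are outside $I_{v^1}$. The span contains $a_v\in I_{v^1}$. Hence it contains all of $I_{v^1}$, and so all of $I_v$. ∎

For $v$ of depth at least $4$, we call $f:D_v\to D_{v^1}$ the *step at $v$*. Let $n_v$ be the number of breakpoints in $I_v$, and put
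$$\delta_v=n_{v^3}-n_v.$$
Let $B_v$ be the set of breakpoints in $\overline{I_{v^3}}\setminus I_v$. It has $\delta_v+2$ elements, which form two runs along the boundary.

A *table* for a nondecreasing map between layers partitions the domain into intervals $[z_0,z_1)$, called *pieces*. On each piece, the input pivot and the output pivot are fixed. The output coordinate is a stored constant or a stored Möbius function $\xi\mapsto(A\xi+B)/(C\xi+E)$ of the input coordinate.

Tables with $m_1$ and $m_2$ pieces can be composed, by merging in $O(m_1+m_2)$ time, into a table with fewer than $m_1+m_2$ pieces. Indeed, as the input increases, the indices of both pieces in use are nondecreasing. Möbius functions are composed and inverted in constant time.

**Lemma 8.** *The step at $v$ has a table with $O(\delta_v)$ pieces, computable in $O(\delta_v\log n)$ time.*

*Proof.* Cut $D_v$ at $\operatorname{reach}(y)$ for all $y\in B_v$. By Lemma 7(c), the set of breakpoints in $\operatorname{span}(z)$ is constant on each resulting piece $[z_0,z_1)$.

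The pivot is constant on the piece as well. A pivot is a breakpoint, and it enters the span exactly at its first tangent.

Different rays from this pivot have different free endpoints, so the free endpoint moves strictly monotonically. Since the span gains no breakpoint, the free endpoint stays in one open atom for $z_0<z<z_1$.

By Lemma 5, on this open interval $f(z)$ has a fixed pivot $a'$. Its line is either fixed or joins the free endpoint to $a'$. In the second case, $f$ is a projection from one pivot onto the line of an edge, followed by a projection from that line to $a'$. This is a Möbius function, or a constant if $a'$ is on that line. One ray shot from a tangent inside the piece identifies the formula.

It remains to check the formula at $z_0$. As $z$ decreases to $z_0$, the tangent $f(z)$ decreases to some $z'\in S_v$ with pivot $a'$. Every $z>z_0$ satisfies $f(z)\ge z'$, so $g(z')\le z_0$. Hence $f(z_0)\ge z'$, and monotonicity gives equality. ∎

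## 5. Shortcuts

We cannot afford a table for every step, since $\sum_v\delta_v$ can be quadratic. We tabulate only runs of steps along which $n_v$ grows slowly.

The intervals of the children of $v$ are disjoint and do not contain the children's pivots. Therefore
$$n_v\ge1+\sum_{c\text{ child of }v}n_c.$$

Let $N=O(n)$ be the value of $n_v$ at the root. Put $K=\lfloor\log_2N\rfloor$ and $q_k(v)=\lfloor n_v/2^k\rfloor$. For $0\le k\le K$, let $M_k$ consist of the root and all nodes $v$ such that
$$q_k(v)\ge1\quad\text{and}\quad q_k(v)>q_k(c)\text{ for every child }c.$$
Put $M_k=\emptyset$ for $k>K$. Then $M_0$ contains all nodes, and $M_0\supseteq M_1\supseteq\cdots$.

Let $\operatorname{lev}(v)$ be the largest $k$ with $v\in M_k$. For a non-root node $v\in M_k$, let $J_k(v)$ be its nearest proper ancestor in $M_k$. Put $J(v)=J_{\operatorname{lev}(v)}(v)$, and let $J$ fix the root. We write $[v,x)$ for the upward path from $v$ to an ancestor $x$, excluding $x$.

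**Lemma 9.**

*(a) $|M_k|=O(n/2^k)$.*

*(b) If $v\in M_k$ and $x\in[v,J_k(v))$, then $n_x-n_v<2^k$.*

*(c) An upward path that avoids $M_{k+j}$ contains $O(2^j)$ nodes of $M_k$.*

*(d) If $x=J(v)$, then $n_x-n_v\le3\cdot2^{\operatorname{lev}(x)}\,n_x/n_v$.*

*Proof.* (a) Consider the subtree of nodes with $q_k\ge1$. The *excess* $q_k(v)-\sum_c q_k(c)$ of a node is nonnegative, and the excesses sum to $\lfloor N/2^k\rfloor$. Every leaf of the subtree has positive excess. Every non-root node of $M_k$ has positive excess or at least two children in the subtree. There are fewer branching nodes than leaves, which proves (a).

For (b) and (c) we use the following observation. If $x\notin M_k$ has a child $c$ with $q_k(c)\ge1$, then $q_k(x)=q_k(c)$. Indeed, some child $c'$ has $q_k(c')=q_k(x)$. If $c'\ne c$, then $q_k(x)\ge q_k(c')+q_k(c)>q_k(x)$, which is impossible.

(b) By the observation, $q_k$ is constant on $[v,J_k(v))$.

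(c) By the observation, $q_{k+j}$ takes at most two values on the path, namely zero and one positive value. So $q_k$ takes at most $2^{j+1}$ values. The non-root nodes of $M_k$ on the path have distinct values of $q_k$.

(d) Assume that $v$ is not the root. Let $c$ be the child of $x$ on the path from $v$. By (b), $n_c-n_v<2^{\operatorname{lev}(x)}$. With $k=\operatorname{lev}(x)+1$, it remains to show that
$$n_x-n_c\le2^k n_x/n_c.$$
This is clear if $n_x<2^k$. Otherwise, since $x\notin M_k$, some child $c'$ satisfies $n_x-n_{c'}<2^k$. If $c=c'$, we are done. If not, then $n_c\le n_x-n_{c'}<2^k$, so the right side exceeds $n_x$. ∎

Let $v\in M_k$ be a non-root node. Call $x\in[v,J_k(v))$ *inner* if $x^3$ exists and also lies on this path, and *outer* otherwise. The inner nodes form an initial part of the path, and at most three outer nodes follow. Inner nodes have depth at least $4$. By telescoping and Lemma 9(b),
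$$\sum_{x\text{ inner}}\delta_x<3\cdot2^k.$$
So the composition of the steps at the inner nodes has a table $T_k(v)$ with $O(2^k)$ pieces. If there is no inner node, $T_k(v)$ is the identity.

We build these tables for increasing $k$. For $k=0$ there are no inner nodes. For $k\ge1$, Lemma 9(c) splits $[v,J_k(v))$ into $O(1)$ paths $[v',J_{k-1}(v'))$. An inner node of one of these paths is also inner for the whole path. Hence $T_k(v)$ is a composition of $O(1)$ *factors*. Each factor is a table $T_{k-1}(v')$ or the table of a single step with $\delta_x=O(2^k)$.

Each piece of $T_k(v)$ stores a pointer to the piece it uses in each factor. We omit factors that contain no step, and we identify a table having only one factor with that factor.

Thus $T_k(v)$ costs $O(2^k)$ space and $O(2^k\log n)$ time. By Lemma 9(a), each value of $k$ costs $O(n)$ space in total. All tables together take $O(n\log n)$ space and $O(n\log^2n)$ time.

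## 6. Iterating the map in logarithmic time

A query will use $O(\log n)$ tables and outer steps. Doing a separate binary search or ray shot for each would cost $O(\log^2n)$. This section makes those costs telescope.

**Lemma 10.** *With $O(n\log n)$ space and $O(n\log^2n)$ preprocessing time, the following query takes $O(\log(m+2))$ time. Given a tangent and a boundary interval with $m$ breakpoints that contains its free endpoint, find the free endpoint and its atom.*

*Proof.* Subdivide the edges at the breakpoints. For every power of two up to half the number of edges, cut the boundary into *blocks* of that many consecutive edges, the last block possibly shorter.

We preprocess each block for ray shooting in isolation. Draw a box around $P$. Across the box, draw two distinct parallel lines through the ends of the block, in a direction parallel to no edge. The lines cut the block into arcs with distinct endpoints on the lines. The resulting plane graph has size linear in the block and is 2-connected, so its bounded faces are simple polygons.

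Build the structures (F4) for this graph and its faces. A ray crosses the two lines at most twice. So its first hit on the block is found by $O(1)$ point locations and ray shots. Summing over all blocks gives the preprocessing bounds.

Extend the query interval by one edge at each end, and cover it by $O(1)$ blocks of size $O(m+1)$. Shoot the ray, symbolically rotated toward the dark side, against each of these blocks. Together they contain the first edge that the ray hits in the whole boundary, so the nearest hit is the answer. ∎

### Guides

Let $v$ be a node for which $J(v)$ has depth at least $3$, and put $k=\operatorname{lev}(v)$. The *hop from $v$* is the composition of the steps in $[v,J(v))$. It consists of $T_k(v)$ followed by at most three outer steps.

For $x$ outer or $x=J(v)$, let $F_x:D_v\to D_x$ be the composition of the steps in $[v,x)$. The *pull-back* of $z'\in S_v$ under $F_x$ is the first $z\in D_v$ with $F_x(z)\ge z'$, if there is one. It is found in $O(\log n)$ time: apply $g$ at most three times, binary search in $T_k(v)$, and invert at most one Möbius function.

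The *guide* $G_v$ is the sorted list of the following tangents.

1. The first element of $D_v$, and the first element of every piece of $T_k(v)$.
2. For each outer node $x$, the pull-backs under $F_x$ of $\operatorname{reach}(y)$ for sampled points $y\in B_x$. From each of the two runs of $B_x$, we sample both ends and every $\lceil\delta_x/2^k\rceil$-th point.
3. The pull-backs under $F_{J(v)}$ of $2^k$ evenly spaced entries of $G_{J(v)}$, or of all its entries if it has fewer.

For any other node of depth at least $3$, the guide is just the first element of its layer. In all cases $|G_v|=O(2^{\operatorname{lev}(v)})$, with an absolute constant.

The entries of $G_v$ cut $D_v$ into half-open *cells*. By monotonicity, all tangents $z$ in one cell share the following data:

- the piece of $T_k(v)$ containing $z$;
- for each outer node $x$, the set of samples lying in $\operatorname{span}(F_x(z))$, and hence two intervals with $O(1+\delta_x/2^k)$ breakpoints that contain the two ends of this span;
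- a range of $O(2^{\operatorname{lev}(J(v))-k})$ cells of $G_{J(v)}$ that contains $F_{J(v)}(z)$.

We store the piece, the intervals and the range with the cell. They are found in $O(\log n)$ time by evaluating the hop directly at the first tangent of the cell.

We build the guides from the root downward. Lemma 9(a) gives $\sum_v2^{\operatorname{lev}(v)}=O(n\log n)$. So the guides take $O(n\log n)$ space and $O(n\log^2n)$ time.

Define the potential
$$\Phi(v)=2^{\operatorname{lev}(v)}n_v.$$
Both of its factors are nondecreasing under $J$, and $1\le\Phi(v)\le N^2$.

**Lemma 11.** *Given $z\in D_v$ and its cell, we can compute $F_{J(v)}(z)$ and its cell in time*
$$O\!\left(1+\log\frac{\Phi(J^3(v))}{\Phi(v)}\right).$$

*Proof.* Apply $T_k(v)$ in constant time. At each outer node $x$, use the stored intervals and Lemma 10 to find the window, and then apply Lemma 5. This costs $O(\log(2+\delta_x/2^k))$. Finish with a binary search in the stored range of cells. This costs $O(1+\operatorname{lev}(J(v))-k)$, which is within the claimed bound.

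It remains to bound $\delta_x/2^k$. Write $v_i=J^i(v)$. For an outer node $x$, the node $x^3$ is at or below $v_3$. By Lemma 9(d),
$$\frac{\delta_x}{2^k}\le\sum_{i=0}^{2}\frac{n_{v_{i+1}}-n_{v_i}}{2^k}\le\sum_{i=0}^{2}\frac{3\,\Phi(v_{i+1})}{2^k\,n_{v_i}}\le9\,\frac{\Phi(v_3)}{\Phi(v)}.\qquad∎$$

**Proposition 12.** *Given $s\in P$ and $1\le i<L(s,\rho)$, the $i$-th greedy tangent $z_i$ from $s$ toward $\rho$ can be computed in $O(\log n)$ time. All of $z_1,\dots,z_i$ can be listed in $O(\log n+i)$ time.*

*Proof.* Compute up to three tangents directly by Lemma 3. This settles the case $i\le3$, so assume $i>3$.

Let $d=L(s,\rho)-1$ be the depth of $\nu(s)$. Then $h(z_3)=d-2$, so $z_3\in D_{\nu(s)}$ by Lemmas 4(b) and 7(b). We must apply the steps from $\nu(s)$ up to its ancestor at depth $d-i+3\ge3$. Call this ancestor the *target*.

Locate $z_3$ in $G_{\nu(s)}$ by binary search. Then hop from $v$ to $J(v)$ as long as this does not pass the target.

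Levels do not decrease along the hops, and by Lemma 9(c) each level occurs $O(1)$ times. So there are $O(\log n)$ hops. The logarithmic terms in Lemma 11 telescope to at most $3\log(N^2)$. Hence all hops together take $O(\log n)$ time.

The target now lies in $[v,J(v))$. The remaining steps are a prefix of those of $T_{\operatorname{lev}(v)}(v)$, followed by at most three steps that we perform directly.

To evaluate the prefix, locate the current tangent in the table by binary search. Following the piece pointers, apply each factor that lies entirely within the prefix in constant time. Then recurse into the factor in which the prefix ends. There are $O(\log n)$ levels of recursion, each of constant cost.

To list all the tangents, expand every applied table into its factors, down to single steps. Each expanded table has at least two factors, so this takes $O(i)$ time. ∎

## 7. Answering queries

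### Proof of Theorem 1

We have already established the space and preprocessing bounds.

**Nearby segments.** For segments $\sigma,\tau\subseteq P$, we can compute $L(\sigma,\tau)$ at a cost of $O(\log n)$ per link. Fix $t_0\in\tau$ and run the greedy sequence from $\sigma$ toward $t_0$. For $j=0,1,\dots$:

- return $j$ if $w_j$ meets $\tau$;
- otherwise, return $j+1$ if $t_0$ is visible from $w_j$.

To see that this is correct, suppose $j\ge1$ and $w_j$ misses $\tau$. Then $\tau\subseteq U(z_j)$, so $L(\sigma,\tau)>j$ by Lemma 4(a). Lemma 4(c) supplies a path with the returned number of links.

**Two points.** Let $\lambda$ be the lowest common ancestor of $\nu(s)$ and $\nu(t)$, and let $d$ be its depth. Put
$$i=\max\{0,\;L(s,\rho)-d-2\}.$$
If $i=0$, let $\sigma=\{s\}$. Otherwise let $\sigma=w(z_i)$, where $z_i$ is the $i$-th greedy tangent from $s$ toward $\rho$. Define $i'$ and $\tau$ from $t$ in the same way. By Proposition 12, all of these are found in $O(\log n)$ time.

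We claim that
$$L(s,t)=i+L(\sigma,\tau)+i'\qquad\text{and}\qquad L(\sigma,\tau)\le5.\tag{1}$$

Suppose $i>0$. Then $s\in U_v$ for a child $v$ of $\lambda$, and $h(z_i)=d+2$. Lemma 7(a) gives $\sigma\subseteq U_v$. The set $P\setminus U_v$ is connected, contains $\rho$ and misses $\sigma$. Hence
$$P\setminus U_v\subseteq U(z_i).$$
By the choice of $\lambda$, we have $t\notin U_v$. Lemma 4(a) now gives $L(s,t)=i+L(\sigma,t)$. This identity is trivial when $i=0$.

Suppose $i'>0$. Then $t\in U_{v'}$ for a child $v'$ of $\lambda$. The set $\sigma$ misses $U_{v'}$, because it is $\{s\}$ or lies in the component of a different child. The same argument gives $L(\sigma,t)=i'+L(\sigma,\tau)$, which is again trivial when $i'=0$. This proves the identity in (1).

Each of $\sigma$ and $\tau$ contains a point within $d+2$ links of $\rho$. If $\lambda$ is the root, this gives $L(\sigma,\tau)\le4$. Otherwise both lie in $U_\lambda$, so by Lemma 4(a) each is within two links of the segment $W_\lambda$. Hence $L(\sigma,\tau)\le5$.

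By (1), the procedure for nearby segments finishes the query in $O(\log n)$ time. It also returns a path between a point of $\sigma$ and a point of $\tau$. Proposition 12 and Lemma 4(c) extend this path to $s$ and $t$ with $i+i'$ further links, in $O(\log n+i+i')$ time.

**Two arbitrary segments.** If the segments $\sigma$ and $\tau$ meet, the answer is $0$. Otherwise, fix $t_0\in\tau$ and let $y$ be the best point of $\sigma$ for $t_0$. The greedy sequences from $\sigma$ and from $y$ toward $t_0$ have the same tangents. So the procedure for nearby segments returns the same value for both, and $L(\sigma,\tau)=L(y,\tau)$.

Likewise, $L(y,\tau)=L(y,y')$, where $y'$ is the best point of $\tau$ for $y$. This reduces the query to a point query in $O(\log n)$ time. ∎

### Proof of Theorem 2

Put $j=\lceil(\varepsilon/2)\log_2n\rceil$. Keep the gate tree and the linear-size structures for geodesics, ray shooting, point location and lowest common ancestors. Keep the tables $T_k(v)$, without their factors, and the pointers $J_k(v)$ only when $k$ is a multiple of $j$. There are $O(1/\varepsilon)$ such values of $k$, so the space is $O(n)$.

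Only the walk to the target in Proposition 12 changes. At a node $v$, choose the largest retained $k$ such that $v\in M_k$ and $J_k(v)$ does not pass the target. Move to $J_k(v)$ using one binary search in $T_k(v)$ and at most three direct steps. Each move takes $O(\log n)$ time.

Fix a retained $k$, and consider the path from the start to the target. If this path meets $M_{k+j}$, the walk visits its first node in that set. From there until the last such node, the walk uses only retained values larger than $k$. So the moves that use $k$ start on at most two subpaths that avoid $M_{k+j}$, or at that last node. By Lemma 9(c), there are $O(2^j)$ such moves.

The query time is therefore $O(n^{\varepsilon/2}\log n)=O(n^\varepsilon)$. ∎

Whether linear space and logarithmic query time can be achieved simultaneously remains open.
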